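\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarka}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fv}{\mathfrak v}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}

\begin{document}

\title[Power weights at the critical exponent]{Spherical maximal functions with power weights at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
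A spherical maximal operator whose dilation set has Assouad dimension $\gamma$ is known to be bounded on $L^p(|x|^{1-d})$ for $p>1+\frac{\gamma}{d-1}$. We show that the outcome at $p=1+\frac\gamma{d-1}$ depends on the arithmetic of the set. In every dimension $d\ge2$ the endpoint bound holds for the middle third Cantor set and fails for the middle half Cantor set. The positive result is new even without a weight. For general sets we prove a sharp sufficient condition for all weights $|x|^\alpha$, $1-d\le\alpha\le0$. We also disprove, in the plane, the conjectured characterization of unweighted endpoint bounds.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, let $\sigma_t$ be the normalized surface measure on the sphere of radius $t$ about the origin of $\R^d$, and let $A_tf=f*\sigma_t$. For $\cE\subset(0,\infty)$ and $f\in C_c(\R^d)$ put
\[\cM_\cE f(x)=\sup_{t\in\cE}|A_tf(x)|.\]
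We study $\cM_\cE$ on $L^p(w_\alpha)$, where $w_\alpha(x)=|x|^\alpha$.

Write $N(E,\delta)$ for the least number of intervals of length $\delta$ covering $E$, and $\cE_R=R^{-1}\cE\cap[1,2)$. Let $\beta$ and $\gamma$ be the infima of the exponents $\eta$ for which
\[N(\cE_R,\delta)\lc\delta^{-\eta},\qquad\text{respectively}\qquad N(\cE_R\cap I,\delta)\lc(|I|/\delta)^\eta,\]
uniformly in $R$, in the interval $I$ and in $\delta\le|I|\le1$. For subsets of $[1,2]$ these are the upper Minkowski and the Assouad dimension. Set $p_\beta=1+\frac\beta{d-1}$ and $p_\gamma=1+\frac\gamma{d-1}$.

Extending the theorems of Stein \cite{Stein} and Bourgain \cite{Bourgain}, Seeger, Wainger and Wright \cite{SWW95} proved that $\cM_\cE$ is bounded on $L^p$ for $p>p_\beta$ and unbounded for $p<p_\beta$. Power weights were treated in \cite{DV,DS}, and Fraccaroli, Roos and Seeger \cite{FRS} found the admissible range of $(p,\alpha)$ for every $\cE$, up to its boundary. The smallest possible exponent is $\alpha=1-d$. Following work of Lee \cite{Lee} on the full maximal operator, Fraccaroli, Lee, Lei, Roos and Seeger \cite[Theorem 1.2]{FLLRS} showed that
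\begin{equation}\label{eq:known}
\cM_\cE\text{ is bounded on }L^p(w_{1-d})\text{ for }p>p_\gamma .
\end{equation}
The case $\cE=(0,\infty)$ was obtained independently in \cite{BCSS}. Our first result reaches the exponent $p_\gamma$.

\begin{thm}\label{thm:third}
Let $d\ge2$ and let $E$ be the middle third Cantor set in $[1,2]$. Then $\cM_E$ is bounded on $L^p(w_{1-d})$ if and only if $p\ge1+\frac{\log_32}{d-1}$.
\end{thm}

Only the case of equality is new, and it is part of a more general statement. For integers $2\le m<q$ let
\[E_{m,q}=\Big\{1+\frac{q-1}{m-1}\sum_{l\ge1}\epsilon_lq^{-l}:\ \epsilon_l\in\{0,\dots,m-1\}\Big\}\subset[1,2].\]
Here $\beta=\gamma=\log_qm$. The middle third and middle half sets are $E_{2,3}$ and $E_{2,4}$.

\begin{thm}\label{thm:cantor}
Let $d\ge2$, $E=E_{m,q}$ and $p=p_\gamma$.

(i) Suppose that $m$ and $q$ are coprime and $1-d\le\alpha\le0$. Then $\cM_E$ is bounded on $L^p(w_\alpha)$. Moreover, for $\cE=\bigcup_{i\in\Z}2^iE$ the operator $\cM_\cE$ maps $L^p(w_\alpha)$ to $L^{p,\infty}(w_\alpha)$.

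(ii) If $m$ divides $q$, then $\cM_E$ does not map $L^p(w_{1-d})$ to $L^{p,\infty}(w_{1-d})$.
\end{thm}

By \cite{FRS}, $\cM_E$ is unbounded for all other $\alpha$. Part (i) is new also for $\alpha=0$, where a restricted weak type bound was known. For the middle third set it answers a question of Seeger, Tao and Wright \cite[\S1]{STW}, and both parts of \cite[Problem 3.3]{RS}.

\subsection*{General dilation sets}
Throughout the paper we write
\[a=(d-1)(p-1),\qquad\kappa=\alpha+d-1.\]
For $E\subset[1,2]$ and $0\le k\le j$ let
\begin{equation}\label{eq:Lambda}
\Lambda^E_{k,j}=2^{-k\kappa}2^{-(j-k)a}\sup_{|I|=2^{-k}}N(E\cap I,2^{-j}).
\end{equation}
By \cite{FRS}, boundedness on $L^p(w_\alpha)$ implies
\begin{equation}\label{eq:nec}
\sup_{j\ge k\ge0}\Lambda^E_{k,j}<\infty .
\end{equation}
It is asked in \cite{FLLRS} when this suffices on the lower boundary of the type set. We prove that one can always get by with
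\begin{equation}\label{eq:sum}
\sup_{k\ge0}\sum_{j\ge k}\big(\Lambda^E_{k,j}\big)^{\frac1{p-1}}<\infty .
\end{equation}
In fact a weaker condition of majorizing measure type is enough. Call $E$ \emph{admissible} if there is a constant $C$ with the following property. For every dyadic interval $I$ with $|I|\le1$ there is a positive function $\rho$ on the dyadic intervals $J\subset I$ meeting $E$ such that
\begin{equation}\label{eq:adm}
\sum_{J\ni t}\rho(J)^{-\frac1{p-1}}\le C\quad(t\in E\cap I),\qquad
\sum_{|J|=2^{-n}|I|}\rho(J)\le C2^{na}|I|^{-\kappa}\quad(n\ge0).
\end{equation}
Condition \eqref{eq:sum} implies admissibility: take $\rho(J)=1/\Lambda^E_{k,j}$ for $|I|=2^{-k}$, $|J|=2^{-j}$.

\begin{thm}\label{thm:general}
Let $d\ge2$, $1<p<2$ and $1-d\le\alpha\le0$.

(i) If $E\subset[1,2]$ is admissible, in particular if \eqref{eq:sum} holds, then $\cM_E$ is bounded on $L^p(w_\alpha)$.

(ii) If $p>p_\beta$ and the sets $\cE_R$ are admissible uniformly in $R$, then $\cM_\cE$ is bounded on $L^p(w_\alpha)$.
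\end{thm}

For $\alpha=1-d$ and $p>p_\gamma$ the terms in \eqref{eq:sum} decay geometrically. After interpolation with $L^\infty$, Theorem \ref{thm:general} therefore contains \eqref{eq:known}, apart from the case $d=2$, $\gamma=1$ due to \cite{Lee}. For $\alpha=0$ the sufficiency of \eqref{eq:sum} is in \cite{SWW95}. For the sequences $E^\mu=\{1+n^{-\mu}:n\ge1\}$ the theorem gives boundedness at the corner $p=p_\beta$, $\alpha=1-d+\frac1{\mu+1}$, which was left open in \cite{FLLRS}; see \S\ref{sec:seq}.

Condition \eqref{eq:sum} is sharp. For $S\subset\mathbb N$ let $E_S=\{1+\sum_{l\in S}\epsilon_l2^{-l}:\epsilon_l\in\{0,1\}\}$.

\begin{thm}\label{thm:digits}
Let $d\ge2$.

(i) Let $S\subset\mathbb N$, $p_\beta<p<2$ and $1-d\le\alpha\le0$. Then $\cM_{E_S}$ is bounded on $L^p(w_\alpha)$ if and only if \eqref{eq:sum} holds.

(ii) Whenever $0\le\kappa<a<1$ there is a set $E_S$ with $p_\beta<p$ which satisfies \eqref{eq:nec}, although $\cM_{E_S}$ is unbounded on $L^p(w_\alpha)$.

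(iii) For every $\gamma\in(0,1)$ there is a set $E=E_S$ such that $\cM_E$ is unbounded on $L^{p_\gamma}(w_{1-d})$ and
\begin{equation}\label{eq:regular}
N(E\cap I,\delta)\approx(|I|/\delta)^\gamma\quad\text{for all $I$ centered in $E$ and }\delta\le|I|\le1.
\end{equation}
\end{thm}

The sets $E_{m,q}$ also satisfy \eqref{eq:regular}. Thus no condition on the order of magnitude of covering numbers can characterize boundedness on $L^p(w_{1-d})$.

\subsection*{The unweighted problem}
For $E\subset[1,2]$ and $1<p<\frac d{d-1}$ it has been conjectured that $\cM_E$ is bounded on $L^p$ whenever $N(E,\delta)\lc\delta^{-a}$; see \cite[Problem 3.2]{RS}. This is true for radial functions \cite{SWW97} and under a regularity hypothesis on $E$ \cite{STW}. In general it is false.

\begin{thm}\label{thm:plane}
Let $d=2$ and $\frac43<p<2$. There is a set $E\subset[1,2]$ with $N(E,\delta)\lc\delta^{1-p}$ for $0<\delta\le1$ such that $\cM_E$ is not of weak type $(p,p)$.
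\end{thm}

We do not decide the conjecture for $d\ge3$, or for $d=2$ and $p\le\frac43$. Nor do we obtain a necessary and sufficient condition for arbitrary sets.

Theorem \ref{thm:general} is proved in \S\ref{sec:upper}, Theorem \ref{thm:cantor}(i) in \S\ref{sec:lines} and \S\ref{sec:cantor}, and the negative results in \S\ref{sec:lower}.

\section{Upper bounds}\label{sec:upper}

In this section $1<p<2$ and $1-d\le\alpha\le0$. Let $B_k=\{|x|\le2^{-k}\}$.

\subsection{Reductions}
For $E\subset[1,2]$ the estimate to be proved is
\begin{equation}\label{eq:local}
\int_{B_4}(\cM_Ef)^pw_\alpha\,dx\lc\|f\|_p^p .
\end{equation}
Here we may assume that $f$ is supported in $\mathcal U=\{\frac12\le|y|<\frac52\}$. Since $w_\alpha\ge1$ on $B_4$, summing translates of \eqref{eq:local} shows that $\cM_E$ is bounded on $L^p$. Theorem \ref{thm:general} then follows from \eqref{eq:local}, the theorem of \cite{SWW95} quoted above, and the next lemma (cf.\ \cite{DS}).

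\begin{lemma}\label{lem:global}
Let $\alpha<0$ and $\cE=\bigcup_{i\in\Z}2^iE_i$, where the sets $E_i\subset[1,2]$ satisfy \eqref{eq:local} uniformly. If $\cM_\cE$ is of strong (weak) type $(p,p)$ for Lebesgue measure, then it is of strong (weak) type $(p,p)$ for $w_\alpha\,dx$.
\end{lemma}

\begin{proof}
The radii $t\in2^iE_i$ with $|x|\le2^{i-4}$ are handled by rescaling \eqref{eq:local} and summing over the annuli $2^i\mathcal U$. The other radii only involve $f(y)$ with $|y|\le33|x|$. For these we apply the unweighted bound on each annulus $|x|\approx2^h$, and use $\sum_h2^{h\alpha}\int_{|y|\lc2^h}|f|^p\lc\int|f|^pw_\alpha$.
\end{proof}

Fix a smooth radial $\phi$ supported in $B_1$ with $\widehat\phi(\xi)=1+O(|\xi|^d)$, and let $\phi_j=2^{jd}\phi(2^j\cdot)$. For $1\le t\le2$ put $K^4_t=\sigma_t*\phi_4$ and $K^j_t=\sigma_t*(\phi_j-\phi_{j-1})$, $j\ge5$. The kernel $K_t^j$ is radial and supported where $||x|-t|\le2^{-j}$. We have the standard bounds
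\begin{equation}\label{eq:kernel}
|K^j_t|+2^{-j}|\nabla K^j_t|\lc2^j,\qquad
\|\nabla_{x,t}^M(K^j_t*h)\|_2\lc_M2^{jM}2^{-j\frac{d-1}2}\|h\|_2 ,
\end{equation}
the second by the decay of $\widehat{\sigma_1}$ and its derivatives. Hence
\begin{equation}\label{eq:L2J}
\big\|\sup_{t\in J\cap[1,2]}|K^j_t*h|\big\|_2\lc2^{-j\frac{d-1}2}\|h\|_2\quad\text{for intervals $J$ of length }2^{-j}.
\end{equation}

On $B_k\setminus B_{k+1}$, $k\ge4$, we write $A_tf=\sigma_t*\phi_k*f+\sum_{n\ge1}K_t^{k+n}*f$. Let $g(s)=A_s|f|(0)$, and let $g^{**}(r)$ be the average over $(0,r)$ of the decreasing rearrangement of $g$. On $B_k$ the first term is $O(g^{**}(2^{-k}))$, uniformly in $t$. As $\int_{B_k}w_\alpha\lc2^{-k}$, Hardy's inequality bounds its contribution to \eqref{eq:local} by
\[\sum_k2^{-k}g^{**}(2^{-k})^p\lc\|g\|_p^p\lc\|f\|_p^p .\]
Now fix a measurable function $t(x)$ with values in $E$ and let $T_jh(x)=K^j_{t(x)}*h(x)$. We have reduced \eqref{eq:local} to
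\begin{equation}\label{eq:goal}
\sum_{k\ge4}2^{-k\alpha}\int_{B_k}\Big(\sum_{n\ge1}|T_{k+n}f|\Big)^pdx\lc\|f\|_p^p .
\end{equation}

\subsection{Atoms in polar coordinates}
We regard $\mathcal U$ as the product of $S^{d-1}$ and $[\frac12,\frac52)$, the latter with the measure $s^{d-1}ds$. Each factor has nested partitions into dyadic pieces of diameter $\approx2^{-i}$, $i\ge0$, the piece of generation $0$ being the whole space. On the sphere one projects the dyadic subdivisions of the faces of a cube. A \emph{rectangle of type} $(i_1,i_2)$ is a product $R=Q\times L$ of pieces of these generations. An \emph{atom} on $R$ is a function $b_R(s\omega)$ supported in $R$, which has mean zero in $\omega$ if $i_1>0$ and mean zero in $s$ if $i_2>0$. By density it suffices to prove \eqref{eq:goal} for \emph{step functions}, that is, functions which are constant on the rectangles of some type.

\begin{lemma}\label{lem:atoms}
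A step function $f$ is a finite sum of atoms $b_R$ with $\sum_R|R|\|b_R\|_\infty^p\lc\|f\|_p^p$.
\end{lemma}

\begin{proof}
First let $F$ be a step function on one factor, with values in a normed space, such that $|F|^p$ has average $1$. For $h\ge0$ let $\mathcal S_h$ consist of the maximal dyadic pieces on which the average of $|F|$ exceeds $2^h$. Let $g_h$ be obtained by replacing $F$ by its average on each of them. Then $|g_h|\lc2^h$, and $g_{h+1}-g_h$ is a sum of mean zero functions supported on the pieces in $\mathcal S_h$. A piece belongs to $O(1)$ of the families $\mathcal S_h$. The identity $F=g_0+\sum_h(g_{h+1}-g_h)$ and the dyadic maximal theorem give
\begin{equation}\label{eq:CZ}
F=\sum_Qb_Q,\qquad\sum_Q|Q|\|b_Q\|_\infty^p\lc\|F\|_p^p,
\end{equation}
where $b_Q$ is supported in $Q$ and has mean zero unless $Q$ is the whole space.

Apply \eqref{eq:CZ} to $\omega\mapsto f(s\omega)$ for each $s$. Then, for each $Q$, apply it to $s\mapsto b_Q(\cdot,s)$. This function takes values in $L^\infty(Q)$, and in its mean zero subspace if $Q\ne S^{d-1}$.
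\end{proof}

Let $f_{i_1,i_2}$ be the sum of the atoms of type $(i_1,i_2)$, and let $c_{i_1,i_2}^p$ be the corresponding sum of the numbers $|R|\|b_R\|^p_\infty$. Both are zero if an index is negative. For $u=(u_1,u_2)\in\Z^2$ write $f^u_{k,n}=f_{n+u_1,k+n+u_2}$, and define $c^u_{k,n}$ in the same way. Then
\begin{equation}\label{eq:pieces}
f=\sum_uf^u_{k,n},\qquad\|f^u_{k,n}\|_p\le c^u_{k,n},\qquad\sum_{k,n}(c^u_{k,n})^p\lc\|f\|_p^p .
\end{equation}

\begin{lemma}\label{lem:offdiag}
Let $k\ge4$ and $\eps_0=\frac12\min\{a,1\}$. Let $\rho>0$ be defined on the dyadic intervals of length at most $2^{-k}$ which meet $E$. Assume the second inequality in \eqref{eq:adm} for all $|I|=2^{-k}$, and
\begin{equation}\label{eq:slow}
\rho(J)\le(|J'|/|J|)^{\eps_0}\rho(J')\quad\text{for }J\subset J'.
\end{equation}
Let $v_{k,n}(x)=2^{-k\alpha}\rho(J)\one_{B_k}(x)$, where $J\ni t(x)$ has length $2^{-k-n}$. Then, for some $\eps=\eps(d,p)>0$,
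\[\|T_{k+n}f^u_{k,n}\|_{L^p(v_{k,n})}\lc2^{-\eps|u|}c^u_{k,n}.\]
\end{lemma}

\begin{proof}
Write $j=k+n$ and $v=v_{k,n}$. If $x\in B_k$ and $t(x)\in I$, $|I|=2^{-k}$, then $T_jh(x)$ only involves $h(y)$ with $\operatorname{dist}(|y|,I)\le2^{1-k}$. These annuli have bounded overlap, so \eqref{eq:L2J} and \eqref{eq:adm} give
\begin{equation}\label{eq:L2v}
\|T_jh\|^2_{L^2(v)}\lc2^{n(a-d+1)}\|h\|_2^2 .
\end{equation}
Next, for $y\in\mathcal U$ and integers $e\ge0$,
\begin{equation}\label{eq:shell}
v\big(\{x:||x-y|-t(x)|\lc2^{e-j}\}\big)\lc2^{na-j}2^{(1-\eps_0)e}.
\end{equation}
For $e\le n$ we sort the points $x$ according to the dyadic interval $J'\ni t(x)$ of length $2^{e-j}$. Only intervals within $O(2^{-k})$ of $|y|$ occur, and each accounts for a subset of $B_k$ of Lebesgue measure $O(2^{e-j-k(d-1)})$. By \eqref{eq:slow} and \eqref{eq:adm} the left side of \eqref{eq:shell} is $O(2^{e-j}2^{\eps_0e}2^{(n-e)a})$, which suffices. For $e>n$ we use $\int v\lc2^{-k}2^{\eps_0n}$.

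Let $b$ be an atom on a rectangle $R$ of type $(n+u_1,j+u_2)$, and put $u_\pm=\max\{0,\pm u_1,\pm u_2\}$. For $x\in B_k$,
\[\big||x-s\omega|-|x-s'\omega'|\big|\lc|s-s'|+2^{-k}|\omega-\omega'| .\]
We use \eqref{eq:kernel} and \eqref{eq:shell} with $e=0$, together with the cancellation in $\omega$ if $u_+=u_1>0$, or in $s$ if $u_+=u_2>0$. This gives
\[\|T_jb\|_{L^1(v)}\lc2^{na}2^{-u_+}\|b\|_1\le2^{na}2^{-u_+}|R|^{1/2}\|b\|_2 .\]
On the other hand, on $B_k$ the function $T_jb$ vanishes outside a set as in \eqref{eq:shell} with $e=u_-$. Since $2^{u_--j-n(d-1)}\lc2^{du_+}|R|$, the Cauchy--Schwarz inequality and \eqref{eq:L2v} give
\[\|T_jb\|_{L^1(v)}\lc2^{na}2^{(du_+-\eps_0u_-)/2}|R|^{1/2}\|b\|_2 .\]
A geometric mean of the two bounds is $2^{na}2^{-\eps_1|u|}|R|^{1/2}\|b\|_2$ with $\eps_1>0$. We interpolate this with \eqref{eq:L2v} on the spaces $\ell^r(L^2(R))$, $1\le r\le2$, after composing with the orthogonal projections onto atoms. The resulting power of $2^n$ is $a(\frac2p-1)+\frac{a-d+1}{p'}=0$, and $|R|^{1-p/2}\|b\|_2^p\le|R|\|b\|_\infty^p$.
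\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For each $I$ replace $\rho(J)$ by
\[\min_{J\subset J'\subset I}(|J'|/|J|)^{\eps_0}\rho(J').\]
The new function is no larger and satisfies \eqref{eq:slow}. Summing a geometric series shows that the first inequality in \eqref{eq:adm} persists, with a larger constant. By H\"older's inequality the left side of \eqref{eq:goal} is $\lc\sum_{k,n}\|T_{k+n}f\|_{L^p(v_{k,n})}^p$. By Lemma \ref{lem:offdiag}, \eqref{eq:pieces} and Minkowski's inequality this is $O(\|f\|_p^p)$.
\end{proof}

\begin{remarka}
Without the weight $\rho$ and the gain in $u$, Lemma \ref{lem:offdiag} is the single scale estimate of \cite{FRS}. The use of atoms to sum over frequencies in $\ell^p$ follows \cite{STW}, where one parameter suffices.
\end{remarka}

\subsection{The sequence examples}\label{sec:seq}
Let $\frac1{\mu+1}\le a<1$ and $\kappa=\frac{1-a}\mu$, so that $0<\kappa\le a$. The corner mentioned in the introduction is $a=\kappa=\frac1{\mu+1}$. We check that $E^\mu$ is admissible.

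A dyadic interval $J$ of length $2^{-j}$ meeting $E^\mu$ either lies in $[1+2^{-l},1+2^{1-l})$ for some $0\le l\le j$, or equals $[1,1+2^{-j})$, in which case we put $l=j$. Let $l_*=l(1+\frac1\mu)$ and $\rho(J)=2^{\eps|j-l_*|}$, where $\eps=\frac12\min\{\kappa,1-a\}$. The first sum in \eqref{eq:adm} is then bounded by geometric series.

Let $|I|=2^{-k}$. The points of $E^\mu$ with $t-1\approx2^{-l}$ have spacing $\approx2^{-l_*}$. So if $l_*\ge k$, the number of intervals $J\subset I$ with given $j$ and $l$ is
\[\lc2^{l_*-\max\{k,l\}}\min\{1,2^{j-l_*}\}\le2^{(j-k)a+k\kappa}2^{-2\eps|j-l_*|},\]
because $(1-a)l_*=(1-a+\kappa)l$. If $l_*<k$, then $l$ is determined by $I$, there are $O(1)$ such intervals, and $\rho(J)\le2^{\eps j}\le2^{(j-k)a+k\kappa}$. Summing in $l$ gives \eqref{eq:adm}.

\section{An inequality for measures on lines}\label{sec:lines}

In this section and the next, $E=E_{m,q}$ with $m$ and $q$ coprime, and $c=\frac{q-1}{m-1}$. Let $\fm$ be the probability measure on $E$ for which the digits $\epsilon_l$ are independent and uniformly distributed. A \emph{cylinder} of generation $l$ is a subset of $E$ obtained by fixing the first $l$ digits. A \emph{cell} of generation $l$ is a set $\fc=Q\times J$, where $Q$ is a half-open cube of the grid $q^{-l}\Z^d$ and $J$ is a cylinder of generation $l$. We write $|\fc|=|Q|$, and $\|\cdot\|$ for the total variation of a measure.

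\begin{proposition}\label{prop:lines}
Let $I$ be a cylinder and $\nu$ a finite positive measure on $\R^d\times S^{d-1}$. Let
\[dG=\psi(y,\omega,t)\,d\nu(y,\omega)\,d\fm(t),\qquad t\in I,\quad0\le\psi\le1.\]
Assume that the image of $G$ under $(y,\omega,t)\mapsto y+t\omega$ is at most Lebesgue measure, and put $G(\fc)=G(\{(y+t\omega,t)\in\fc\})$. Then for every finite family $\cF$ of cells in $\R^d\times I$, and all $N\ge1$, $\eps>0$,
\[\sum_{\fc\in\cF}\frac{G(\fc)^2}{|\fc|}\lc_\eps N^\eps\|G\|+N^{-1}\Big(\fm(I)\|\nu\|+\sum_{\fc\in\cF}|\fc|\Big).\]
\end{proposition}

Since $G(\fc)\le|\fc|$, each generation contributes at most $\|G\|$. The point is that all generations together contribute little more. Coprimality enters only through the following lemma, in which $\|\cdot\|$ is the $\ell^1$ norm of the coefficients.

\begin{lemma}\label{lem:poly}
Let $P(z)=1+z+\dots+z^{m-1}$ and $\Pi(z)=\prod_{i=1}^RP(z^{q^i})$, $R\ge1$. Let $\zeta^m=1$, $\zeta\ne1$. There is a polynomial $V$ with $V(1)=0$, $\deg V+\|V\|\lc q^{3R}$ and
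\[\|P(\zeta z)\Pi(z)-V(z)P(z)\Pi(z)\|\le(Cq^{-R})^R .\]
\end{lemma}

\begin{proof}
Note that $F=(z^m-1)Y$ implies $\|Y\|\le\|F\|\deg F$. Let $H=q^{2R}$ and
\[W(z)=\Big(1-\frac{P(z)}m\Big)\frac1H\sum_{h=0}^{H-1}z^{mh}.\]
By coprimality, $P(z^{q^i})(1-P(z)/m)$ vanishes at all $m$th roots of unity. It therefore equals $(z^m-1)Y_i$ with $\|Y_i\|\lc q^i$. Hence $P(z^{q^i})W=H^{-1}(z^{mH}-1)Y_i$ has norm $O(q^{-R})$ for $i\le R$, and $\|W^R\Pi\|\le(Cq^{-R})^R$.

Since $W=1$ at the zeros of $P$, we have $1-W^R=PY$, with $\|Y\|\lc RH2^R\lc q^{3R}$. Take $V=P(\zeta z)Y$. The difference in the lemma is then $P(\zeta z)W^R\Pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lines}]
We may assume that $\eps<1$ and that $N$ is large. Put $\delta=\eps/20$ and
\[r=\lceil1/\delta\rceil,\quad T=\lceil N^\delta\rceil,\quad R=\lceil\tfrac\delta r\log_qN\rceil,\quad L=(T+3)(R+1).\]
Then $\log N\lc L\lc N^{2\delta}$ and $q^{-L}\le N^{-2}$. Let $l_0$ be the generation of $I$. The generations below $l_0+L$ contribute at most $L\|G\|$. Fix $l\ge l_0+L$. Let $\cF_l$ consist of the cells in $\cF$ of generation $l$, and let $\Omega_l$ be the union of their cubes.

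Let $\cP_l$ be the Poisson kernel on $\R^d$ at height $q^{-l}$. It satisfies
\begin{equation}\label{eq:harnack}
\cP_l(x+h)=(1+O(q^l|h|))\cP_l(x),\qquad|h|\le q^{-l}.
\end{equation}
For a function $F(y,\omega,t)$ write
\[[F](x)=\iint_{t\in I}\cP_l(x-y-t\omega)F\,d\nu\,d\fm .\]
By hypothesis $[\psi]\le1$.

\emph{Step 1. Passage to characters.}
If $x\in Q$ then $G(Q\times J)\lc|Q|\,[\psi\one_J](x)$. Let $\chi_i(t)=\exp(2\pi\sqrt{-1}\,\epsilon_i(t)/m)$, where $i$ ranges over the $T$ positions $l-h(R+1)$, $0\le h<T$. These functions are constant on the cylinders $J$ of generation $l$. By positivity,
\[\sum_J[\psi\one_J]^2\le\sum_{J,J'}[\psi\one_J][\psi\one_{J'}]\Big|\frac1T\sum_i\chi_i(J)\overline{\chi_i(J')}\Big|^{2r}=T^{-2r}\sum_{i_1,\dots,i_{2r}}\big|[\psi\chi]\big|^2,\]
where $\chi=\chi_{i_1}\cdots\chi_{i_r}\overline{\chi_{i_{r+1}}\cdots\chi_{i_{2r}}}$. If $\chi\equiv1$ then no index occurs exactly once, so there are $O(T^r)$ such terms. Therefore
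\begin{equation}\label{eq:welch}
\sum_{\fc\in\cF_l}\frac{G(\fc)^2}{|\fc|}\lc N^{-1}|\Omega_l|+\max_{\chi\not\equiv1}\int_{\Omega_l}\big|[\psi\chi]\big|^2dx .
\end{equation}
Fix such a character $\chi=\prod_{i\in S}\zeta_i^{\epsilon_i}$, where $1\le\#S\le2r$ and $\zeta_i^m=1\ne\zeta_i$.

\emph{Step 2. The character is almost a convolution.}
Write $t=t'+t''$ with $t''=c\sum_{i>l-L}\epsilon_iq^{-i}$, and let $\fm''$ be the distribution of $t''$. The blocks $[i-R,i]$, $i\in S$, are disjoint subsets of $(l-L,l]$. Let $\fm_0\le\fm''$ be the restriction of $\fm''$ to the set where all digits in these blocks vanish. Let $z_i$ be the Dirac mass at $cq^{-i}$. With products read as convolutions,
\[\fm''=\fm_0\prod_{i\in S}P(z_i)\Pi(z_i),\qquad\chi\fm''=\fm_0\prod_{i\in S}P(\zeta_iz_i)\Pi(z_i).\]
Let $v=\prod_{i\in S}V_i(z_i)$, with $V_i$ given by Lemma \ref{lem:poly} for $\zeta_i$. Replacing one factor at a time we obtain a positive measure $\mathfrak e$ such that
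\begin{equation}\label{eq:conv}
|\chi\fm''-v*\fm''|\le\mathfrak e*\fm'',\qquad\|\mathfrak e\|\le(C_rq^{-R})^R\le N^{-2}.
\end{equation}
Moreover $\int dv=0$ and $\|v\|\lc q^{6rR}\lc N^{6\delta}$. Both $v$ and $\mathfrak e$ are supported in $[0,q^{L-l}]$. Let $\fv$ be the sum of $|v|$, $N^2\mathfrak e$ and the Dirac mass at $0$, so that $\|\fv\|\lc N^{6\delta}$.

\emph{Step 3. Freezing the direction and the density.}
Partition $S^{d-1}$ into $\eta^{-1}=O(q^{2dL})$ sets $\vartheta$ of diameter at most $q^{-2L}$, and pick $\omega_\vartheta\in\vartheta$. Let $\psi_i$ be the average of $\psi$ in $t$ over the cylinders of generation $i$, and $\psi^\pm=\psi_{l\pm L}$. For a fixed $\vartheta$ put
\begin{gather*}
Z=[\psi\one_\vartheta],\qquad Z^\chi=[\psi\chi\one_\vartheta],\qquad\widetilde Z=Z+\eta,\\
e=\big[|\psi^+-\psi^-|\one_\vartheta\big],\qquad H=\big[(\sqrt{\psi^+}-\sqrt{\psi^-})^2\one_\vartheta\big].
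\end{gather*}
By \eqref{eq:harnack}, replacing $\psi$ by $\psi^+$ changes $Z$ and $Z^\chi$ by $O(q^{-L}Z)$. Replacing $\psi^+$ by $\psi^-$ changes them by at most $e$. The elementary inequality
\begin{equation}\label{eq:sqrt}
|A-B|\le2\sqrt A\,|\sqrt A-\sqrt B|+(\sqrt A-\sqrt B)^2
\end{equation}
and Cauchy--Schwarz give $e\lc\sqrt{ZH}+H$. Finally we replace $t''\omega$ by $t''\omega_\vartheta$ in the argument of $\cP_l$. By \eqref{eq:harnack} this costs $O(q^{-L}(Z+e))$.

Let measures on $\R$ act on functions on $\R^d$ by convolution along $\omega_\vartheta$, and set
\[U(x)=\iint_{t\in I}\cP_l(x-y-t'\omega)\psi^-\one_\vartheta\,d\nu\,d\fm\ge0 .\]
Since $\psi^-$ does not depend on $t''$, and $\chi$ depends only on $t''$, we have shown that
\[|Z-\fm''*U|+|Z^\chi-(\chi\fm'')*U|\lc e+N^{-2}Z .\]
Together with \eqref{eq:conv} this gives
\begin{equation}\label{eq:Zchi}
|Z^\chi|\lc|v*Z|+\fv*(e+N^{-2}Z).
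\end{equation}
Put $x_s=x-s\omega_\vartheta$ and
\[D_s(x)=\big|\widetilde Z(x_s)^{1/2}-\widetilde Z(x)^{1/2}\big|+H(x_s)^{1/2}.\]
By \eqref{eq:sqrt}, $|Z(x_s)-Z(x)|+e(x_s)\lc\widetilde Z(x)^{1/2}D_s(x)+D_s(x)^2$. As $\int dv=0$, \eqref{eq:Zchi} implies
\[|Z^\chi|\lc\widetilde Z^{1/2}\int D_s\,d\fv(s)+\int D_s^2\,d\fv(s)+N^{-1}Z .\]
We also have $|Z^\chi|\le\widetilde Z$, and hence
\[\frac{|Z^\chi|^2}{\widetilde Z}\lc\|\fv\|\int D_s^2\,d\fv(s)+N^{-1}Z .\]
Now $\sum_\vartheta\widetilde Z\le2$, so $|[\psi\chi]|^2\le2\sum_\vartheta|Z^\chi|^2/\widetilde Z$ by Cauchy--Schwarz. We conclude that
\begin{equation}\label{eq:step3}
\int_{\Omega_l}\big|[\psi\chi]\big|^2dx\lc N^{12\delta}\sup_{0\le s\le q^{L-l}}\sum_\vartheta\int_{\R^d}D_s^2\,dx+N^{-1}|\Omega_l| .
\end{equation}

\emph{Step 4. Summation over the generations.}
We control both parts of $D_s$ by increments of entropy, using
\begin{equation}\label{eq:hell}
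A\log(A/B)-A+B\ge(\sqrt A-\sqrt B)^2 .
\end{equation}
Let $\mathcal K_i=\iint_{t\in I}\psi_i\log\psi_i\,d\nu\,d\fm$ for $i\ge l_0$. This sequence is nondecreasing and nonpositive, and \eqref{eq:hell} gives $\sum_\vartheta\int H\,dx\le\mathcal K_{l+L}-\mathcal K_{l-L}$. Since $A\log(1/A)\le2A\log N+N^{-2}$,
\begin{equation}\label{eq:Ksum}
\sum_{l\ge l_0+L}(\mathcal K_{l+L}-\mathcal K_{l-L})\le2L|\mathcal K_{l_0}|\lc L^2\|G\|+LN^{-2}\fm(I)\|\nu\| .
\end{equation}

Next write $Z_l$ for $Z$, and note that the sets $\vartheta$ do not depend on $l$. Let
\[\Psi(A)=(A+\eta)\log(1+A/\eta),\qquad\mathcal H_l=\sum_\vartheta\int\Psi(Z_l)\,dx .\]
For $0\le A\le1$ we have $0\le\Psi(A)\lc LA$, so $0\le\mathcal H_l\lc L\|G\|$. Moreover $Z_{l-L}=\cP'*Z_l$, where $\cP'$ is the Poisson kernel at height $q^{L-l}-q^{-l}$. Integrating \eqref{eq:hell} with $A=\widetilde Z_l(x)$ and $B=\widetilde Z_{l-L}(z)$ gives
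\[\sum_\vartheta\iint\cP'(z-x)\big(\widetilde Z_l(x)^{1/2}-\widetilde Z_{l-L}(z)^{1/2}\big)^2dx\,dz\le\mathcal H_l-\mathcal H_{l-L}.\]
For $0\le s\le q^{L-l}$ we have $\cP'(z-x)\approx\cP'(z-x_s)$. The triangle inequality therefore yields
\[\sum_\vartheta\int\big(\widetilde Z_l(x_s)^{1/2}-\widetilde Z_l(x)^{1/2}\big)^2dx\lc\mathcal H_l-\mathcal H_{l-L}.\]
The sum of the right side over $l$ is $O(L^2\|G\|)$. Combining this with \eqref{eq:welch}, \eqref{eq:step3} and \eqref{eq:Ksum}, and using $N^{12\delta}L^2\lc N^\eps$, we obtain the proposition.
\end{proof}

\begin{remarka}
Step 1 is the positivity argument behind the Welch bound \cite{Welch}. Telescoping entropy over scales is a familiar device in fractal geometry; see for example \cite{Hochman}.
\end{remarka}

\section{Bounds for the Cantor sets}\label{sec:cantor}

Let $p=p_\gamma$, so that $a=\gamma$ and $1<p<2$. The gain from Proposition \ref{prop:lines} allows us to sum the frequency pieces in $\ell^\theta$ with $\theta<1$.

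\begin{proposition}\label{prop:vector}
Let $1<s<2$ and $s/2<\theta<1$. Then, uniformly in $k\ge4$,
\[\int_{B_k}\sup_{t\in E}\Big(\sum_{n\ge1}|K_t^{k+n}*h_n|^\theta\Big)^{s/\theta}dx\lc\cB:=2^{-k(d-1)}\sum_{n\ge1}2^{n(d-1)(p-s)}\|h_n\|_s^s .\]
\end{proposition}

\begin{proof}
We may assume that only finitely many $h_n$ are nonzero. Let $l(j)=\lceil j\log_q2\rceil$. By the localization to annuli used for \eqref{eq:L2v}, we may restrict $t$ to one cylinder $I$ of generation $l(k)$. Let $F_N(x)$ be the supremum over $t\in I$ of the $N$th largest of the numbers $|K_t^{k+n}*h_n(x)|$. By Minkowski's inequality in $L^{s/\theta}$ it suffices to show, for every $\eps>0$, that
\begin{equation}\label{eq:FN}
\int_{B_k}F_N^s\,dx\lc_\eps N^{\eps-2}\cB .
\end{equation}

Let $\mathcal C_n$ be the family of cells $Q\times J$ of generation $l(k+n)$ with $J\subset I$ and $Q\cap B_k\ne\emptyset$. For $1\le r\le2$,
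\begin{equation}\label{eq:cells}
\sum_{\fc\in\mathcal C_n}|\fc|\sup_{(x,t)\in\fc}|K_t^{k+n}*h(x)|^r\lc2^{-k(d-1)}2^{n(d-1)(p-r)}\|h\|_r^r .
\end{equation}
Indeed, there are $O(2^{n\gamma})$ cylinders $J$. For fixed $J$ and $y$, the cubes on which $K_t^{k+n}(x-y)$ can be nonzero have total measure $O(2^{-k-n}2^{-k(d-1)})$. This gives the case $r=1$. The case $r=2$ follows from \eqref{eq:kernel} and the Sobolev inequality on the convex hull of each cell, and the rest by interpolation.

Put $\tau=N^{-1/(2-s)}$. For $\lambda>0$ write $h_n=h_n'+h_n''$, where $h_n'$ is the restriction of $h_n$ to the set $\{|h_n|>\tau\lambda2^{n(d-1)}\}$. Let $\cF$ be the set of cells $\fc$ such that, for some $n$, $\fc\in\mathcal C_n$ and $\sup_\fc|K_t^{k+n}*h_n'|>\lambda$. Define
\begin{gather*}
\Sigma(\lambda)=\sum_{\fc\in\cF}|\fc|,\qquad
\Sigma'(\lambda)=\lambda^{-1}2^{-k(d-1)}\sum_n2^{n\gamma}\|h_n'\|_1,\\
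\Sigma''(\lambda)=\lambda^{-2}\sum_n\sum_{\fc\in\mathcal C_n}|\fc|\sup_\fc|K_t^{k+n}*h_n''|^2 .
\end{gather*}
Fubini's theorem and \eqref{eq:cells} give
\begin{equation}\label{eq:Sigmas}
\int_0^\infty\!\Sigma'\lambda^{s-1}d\lambda\lc\tau^{1-s}\cB,\quad
\int_0^\infty\!\Sigma''\lambda^{s-1}d\lambda\lc\frac{\cB}N,\quad
\int_0^\infty\!\Sigma\,\lambda^{s-1}d\lambda\lc\cB .
\end{equation}
For the last bound note that on a cell of $\cF$ either $|K_t^{k+n}*h_n|$ or $|K_t^{k+n}*h''_n|$ exceeds $\lambda/2$ somewhere.

Suppose that $x\in B_k$ and $F_N(x)>2\lambda$. Outside a set of measure $2\Sigma''/N$, there is then a $t\in I$ such that $|K_t^{k+n}*h_n'(x)|>\lambda$ for at least $N/2$ values of $n$. Each generation arises from $O(1)$ values of $n$. So $x$ lies in the cube of a cell of $\cF$ which is contained in at least $c_0N$ cells of $\cF$, for a fixed $c_0>0$. Let $X$ be the union of the cubes of all such cells. We have
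\begin{equation}\label{eq:level}
|\{x\in B_k:F_N(x)>2\lambda\}|\le2N^{-1}\Sigma''+|X| .
\end{equation}
Write $X$ as the disjoint union of the maximal such cubes $Q_i$. For each of them choose one such cell $\fc_i=Q_i\times J_i$, and let $l_i$ be its generation.

We now construct a measure $G$. Let $\varphi_j$ be the $L^1$ normalized indicator of the ball $\{|x|\le C_12^{-j}\}$, with $C_1$ large. If $(x,t)$ and $(x_0,t_0)$ lie in the same cell of generation $l(j)$, then $|K^j_{t_0}(x_0-y)|\lc\sigma_t*\varphi_j(x-y)$ for all $y$. Since $m^{l(j)}\approx2^{j\gamma}$, the function
\[g=C_2\lambda^{-1}\sum_n2^{(k+n)\gamma}|h_n'|*\varphi_{k+n}\]
satisfies $A_tg(x)\ge m^{l_i}$ on $\fc_i$, if $C_2$ is large. Let $\nu$ be the restriction of $g(y)\,dy\,d\sigma_1(\omega)$ to the pairs with $y+t\omega\in X$ for some $t\in I$. For each $y$ these directions form a set of diameter $O(2^{-k})$. Hence $\fm(I)\|\nu\|\lc\Sigma'$. Put
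\[\psi(y,\omega,t)=\sum_i\one_{\fc_i}(y+t\omega,t)\,\frac{m^{l_i}}{A_tg(y+t\omega)}\le1 .\]
The image of $dG=\psi\,d\nu\,d\fm$ under $(y,\omega,t)\mapsto(y+t\omega,t)$ is $\sum_im^{l_i}\one_{\fc_i}\,dx\,d\fm$, and its projection to $\R^d$ is $\one_X\,dx$. In particular $\|G\|=|X|$ and $\sum_{\fc\in\cF}G(\fc)\ge c_0N|X|$.

We apply Cauchy--Schwarz and then Proposition \ref{prop:lines}, with a large power $N^{2A}$ in place of $N$. This gives
\[N^2|X|^2\lc\Sigma\sum_{\fc\in\cF}\frac{G(\fc)^2}{|\fc|}\lc_{\eps,A}N^\eps\Sigma|X|+N^{-2A}(\Sigma+\Sigma')^2,\]
and hence $|X|\lc N^{\eps-2}\Sigma+N^{-A}(\Sigma+\Sigma')$. Choose $A=2+\frac{s-1}{2-s}$. Then \eqref{eq:FN} follows from \eqref{eq:level} and \eqref{eq:Sigmas}.
\end{proof}

\subsection{The local operator}
We prove \eqref{eq:goal} for $\alpha=1-d$, which implies it for $1-d\le\alpha\le0$. For $u\in\Z^2$ and $r>0$ let
\[\mathcal N_r(u)^p=\sum_{k\ge4}2^{k(d-1)}\int_{B_k}\Big(\sum_{n\ge1}|T_{k+n}f^u_{k,n}|^r\Big)^{p/r}dx .\]
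Lemma \ref{lem:offdiag} applies with $\rho\equiv1$ and gives $\mathcal N_p(u)\lc2^{-\eps|u|}\|f\|_p$. Proposition \ref{prop:vector} with $s=p$, together with \eqref{eq:pieces}, gives $\mathcal N_\theta(u)\lc\|f\|_p$ for some $\theta<1$. By H\"older's inequality $\mathcal N_1(u)\lc2^{-\eps'|u|}\|f\|_p$ with $\eps'>0$. Summing in $u$ we obtain \eqref{eq:goal}, and thus \eqref{eq:local}. With Lemma \ref{lem:global} this proves the first assertion of Theorem \ref{thm:cantor}(i), and Theorem \ref{thm:third}.

\subsection{The global operator}
By Lemma \ref{lem:global} and homogeneity it remains to show that $|\{\cM_\cE f>C\}|\lc\|f\|_p^p$ for some constant $C$. The construction of \eqref{eq:CZ}, carried out with the dyadic cubes of $\R^d$, gives $f=g_0+\sum_Qb_Q$ with $|g_0|\lc1$ and
\[\int b_Q=0,\qquad|b_Q|\le\lambda_Q\one_Q,\qquad\lambda_Q\ge1,\qquad\sum_Q|Q|\lambda_Q^p\lc\|f\|_p^p .\]

Let $u\in\Z$ and $1<s<2$. For each $j\ge4$ let $\mathcal Q_j$ be any collection of these cubes of side $2^{-j-u}\le1$, and let $h_j=\sum_{Q\in\mathcal Q_j}b_Q$. We claim that
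\begin{equation}\label{eq:cart}
\Big\|\sup_{t\in E}\sum_j|K_t^j*h_j|\Big\|_s^s\lc2^{-\eps|u|}\sum_j2^{j(d-1)(p-s)}\sum_{Q\in\mathcal Q_j}|Q|\lambda_Q^s
\end{equation}
for some $\eps=\eps(s)>0$. For an interval $J\subset[1,2]$ of length $2^{-j}$ we have
\[\big\|\sup_{t\in J}|K^j_t*b_Q|\big\|_1\lc2^{-|u|/2}|Q|^{1/2}\|b_Q\|_2 .\]
For $u\ge0$ this follows from the cancellation. For $u<0$ it follows from \eqref{eq:L2J}, since the support has measure $O(2^{-j-u})$; compare \cite[Lemma 2.2]{STW}. Interpolating with \eqref{eq:L2J} and summing over $O(2^{j\gamma})$ intervals gives \eqref{eq:cart} with an $\ell^s$ norm in $j$ on the left. Summing translates of Proposition \ref{prop:vector} with $k=4$ gives it with an $\ell^\theta$ quasinorm and $\eps=0$; the single term $j=4$ is harmless. H\"older's inequality proves the claim.

We discard $\bigcup7Q$, which has measure $O(\|f\|_p^p)$. Off this set, only cubes of side less than $2^i$ matter for the radii $t\in2^iE$. For these radii we use the dilate of \eqref{eq:cart}, in which $Q$ has side $2^{i-j-u}$. We split the pairs $(Q,j)$ into those with $2^{j(d-1)}<\lambda_Q$, for which we use an exponent $s_0\in(1,p)$, and the others, for which we use $s_1\in(p,2)$. For fixed $u$ and $Q$, the index $j$ determines $i$. In each class
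\[\lambda_Q^s\sum_j2^{j(d-1)(p-s)}\lc\lambda_Q^p .\]
We bound the supremum in $i$ by an $\ell^s$ norm and then sum in $u$. Off the discarded set this gives $\cM_\cE f\le C+\Phi_0+\Phi_1$ with $\|\Phi_0\|_{s_0}^{s_0}+\|\Phi_1\|_{s_1}^{s_1}\lc\|f\|_p^p$. Chebyshev's inequality finishes the proof of Theorem \ref{thm:cantor}(i).\qed

\section{Lower bounds}\label{sec:lower}

Let $\mathcal A(E)$ be the $p$th power of the norm of $\cM_E:L^p(w_\alpha)\to L^{p,\infty}(w_\alpha)$, where $\alpha\le0$. We test on neighborhoods of a set $K$ whose sum with $E$ is large. This idea goes back to \cite[\S8.2]{STW}, where it is used for a related maximal operator. For spherical means it has to survive a small distortion of $E$.

\begin{lemma}\label{lem:test}
Let $0<r\le\ell\le\frac1{10}$, and let $\delta_1,\dots,\delta_n>0$ satisfy $\delta_1\le r^2/\ell$ and $\delta_{i+1}\le\delta_i/2$. Let $F,K\subset[0,\ell]$ be finite sets with $1+F\subset E$. Assume that
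\begin{equation}\label{eq:sep}
|t+s-\tilde t-\tilde s|-r^2|t-\tilde t|\ge\delta_n/2
\end{equation}
for distinct $(t,s),(\tilde t,\tilde s)\in F\times K$. Then
\[\mathcal A(E)\gc\ell^\alpha r^{d-1}\delta_n\,\#F\,\#K\,\Big(\sum_{i=1}^n\Gamma_i^{-\frac1{p-1}}\Big)^{p-1},\qquad\Gamma_i=\Big(\frac r{\delta_i}\Big)^a\delta_iN(K,\delta_i).\]
\end{lemma}

\begin{proof}
Write $x=(x',x_d)$. For $|x'|\le r$ let $\Phi(t)=((1+t)^2-|x'|^2)^{1/2}$. Since $|\Phi'-1|\le r^2$, the points $1-s-\Phi(t)$, $(t,s)\in F\times K$, are $\delta_n/2$-separated. Let $X$ be the set of $x$ with $|x'|\le r$ such that $x_d$ is within $\delta_n/4$ of one of them. Then $|X|\approx r^{d-1}\delta_n\#F\#K$, and $|x|\le3\ell$ on $X$.

Let $x\in X$, with associated pair $(t,s)$. The sphere of radius $1+t$ about $x$ is a graph $\{\varrho(\omega)\omega\}$, where $\varrho$ is a Lipschitz function of $x\cdot\omega$ and $|\varrho(e_d)-1+s|\le\delta_n$. If $|\omega-e_d|\le\delta_i/r$ then
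\[|x\cdot(\omega-e_d)|\lc\delta_i+\ell(\delta_i/r)^2\lc\delta_i .\]
Hence $A_{1+t}\one_{R_i}(x)\gc(\delta_i/r)^{d-1}$, where
\[R_i=\{\varrho\omega:\tfrac12\le\varrho\le2,\ \operatorname{dist}(1-\varrho,K)\le C\delta_i,\ |\omega-e_d|\le\delta_i/r\}.\]
For $c_i\ge0$ let $f=\sum_ic_i(r/\delta_i)^{d-1}\one_{R_i}$. Then $\cM_Ef\gc\sum_ic_i$ on $X$. The sets $R_i$ decrease, and $|R_{i+h}|\lc2^{-h}|R_i|$. So Young's inequality for sequences gives $\|f\|^p_{L^p(w_\alpha)}\lc\sum_ic_i^p\Gamma_i$. Take $c_i=\Gamma_i^{-1/(p-1)}$, and pass to a continuous majorant of $f$ with comparable norm.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cantor}(ii)}
Let $n$ be large, $r=\ell=\frac{q-1}{m-1}q^{-n}$ and $\delta_i=rq^{-i}$. With integer digits, put
\[F=\Big\{\sum_{i=1}^n\epsilon_i\delta_i:0\le\epsilon_i<m\Big\},\qquad K=\Big\{\sum_{i=1}^nm\epsilon'_i\delta_i:0\le\epsilon'_i<\frac qm\Big\}.\]
The sums $t+s$ are distinct multiples of $\delta_n$, and $r^3\le\delta_n/2$. Thus \eqref{eq:sep} holds. We have $\delta_n\#F\#K=r$, and $\Gamma_i\le r$ because $q^a=m$. For $\alpha=1-d$ the lemma gives $\mathcal A(E)\gc n^{p-1}$, and $n$ is arbitrary.\qed

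\subsection{Proof of Theorem \ref{thm:digits}}
Let $E=E_S$, $4\le k\le j_0$ and $N_j=2^{\#(S\cap(k,j])}$. Then $\Lambda^E_{k,j}\approx2^{-k\kappa-(j-k)a}N_j$. We use Lemma \ref{lem:test} with $n=k$, $r=\ell=2^{-k}$ and $\delta_i=2^{-j_0-i}$. Let $F$ and $K$ consist of the sums $\sum\epsilon_l2^{-l}$, $\epsilon_l\in\{0,1\}$, taken over $S\cap(k,j_0+k]$ and over $(j_0,j_0+k]\setminus S$ respectively.

For distinct pairs, $\Delta=|t+s-\tilde t-\tilde s|\ge\delta_n$ and $|t-\tilde t|\le\Delta+2^{-j_0}\le(1+r^{-1})\Delta$. This gives \eqref{eq:sep}. Moreover, with $j=j_0+i$,
\[\delta_n\#F\#K=2^{-j_0}N_{j_0},\qquad\Gamma_i\le2^{(j-k)a}2^{-j_0}N_{j_0}/N_j .\]
Therefore
\begin{equation}\label{eq:window}
\sum_{j_0<j\le j_0+k}(\Lambda^E_{k,j})^{\frac1{p-1}}\lc\mathcal A(E)^{\frac1{p-1}} .
\end{equation}

(i) Sufficiency is contained in Theorem \ref{thm:general}. If $p>p_\beta$ then $\Lambda^E_{k,j}\lc2^{ka-j\eps}$ for some $\eps>0$. So the terms of \eqref{eq:sum} with $j\ge ka/\eps$ have a bounded sum, and the values $k<4$ are harmless. The range $k<j<ka/\eps$ is covered by $O(1)$ windows as in \eqref{eq:window}. This proves necessity.

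(iii) Let $S=S_\gamma:=\{l:\lfloor l\gamma\rfloor>\lfloor(l-1)\gamma\rfloor\}$. Then \eqref{eq:regular} holds. For $p=p_\gamma$ and $\alpha=1-d$ we have $\Lambda^E_{k,j}\approx1$, so \eqref{eq:window} forces $\mathcal A(E)=\infty$.

(ii) Let $\tau=1+\frac\kappa{1-a}$ and let the integers $k_i$ increase very rapidly. Let $S$ consist of all integers in the intervals $(k_i,\tau k_i]$, and of the elements of $S_a$ in the intervals $(\tau k_i,(\tau+1)k_i]$. Put $h(j)=\#(S\cap[1,j])-aj$, so that
\[\log_2\Lambda^E_{k,j}=h(j)-h(k)-\kappa k+O(1).\]
Up to bounded errors, $h$ rises by $\kappa k_i$ on $(k_i,\tau k_i]$, is constant on $(\tau k_i,(\tau+1)k_i]$, and then falls with slope $-a$ until $k_{i+1}$. Since $\kappa<a$, it follows that \eqref{eq:nec} holds and that $\limsup h(j)/j<0$, that is, $\beta<a$. But $\Lambda^E_{k_i,j}\approx1$ for $k_i$ values of $j$. So \eqref{eq:sum} fails, and (i) applies.\qed

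\subsection{Proof of Theorem \ref{thm:plane}}
Here $d=2$, $\alpha=0$ and $a=p-1\in(\frac13,1)$. Given $\ell\le\frac1{10}$, let $n$ be so large that $r=(2n)^{-1/2}\le\ell$. Let $\lambda>0$ be very small, depending on $n$ and $a$. Put $\delta_i=\ell\lambda^i$ and $\rho_i=\lambda^{-a}\delta_i$. With integer digits, let
\begin{align*}
F&=\Big\{\sum_{i=1}^na_i\delta_i:\ 0\le a_i\le(1-\tfrac1n)\lambda^{-a}\Big\},\\
K&=\Big\{\sum_{i=1}^nb_i\rho_i:\ 0\le b_i\le(1-\tfrac1n)\lambda^{a-1}\Big\}.
\end{align*}
With $\theta=(1-\frac1n)/(1-\lambda)<1$ we have $\sum_{h\ge i}a_h\delta_h\le\theta\rho_i$ and $\sum_{h>i}b_h\rho_h\le\theta\delta_i$. In particular $F,K\subset[0,\ell]$.

To check \eqref{eq:sep}, consider the first digit, in the order $b_1,a_1,b_2,\dots,a_n$, at which two pairs differ. If it is $b_i$, the left side of \eqref{eq:sep} is at least
\[\rho_i-\delta_i-(1+r^2)\theta\rho_i\ge\frac{\rho_i}{3n}\ge\delta_n .\]
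If it is $a_i$ with $i<n$, the left side is at least
\[(1-r^2)(\delta_i-\rho_{i+1})-\theta\delta_i\ge\frac{\delta_i}{3n}\ge\delta_n .\]
If it is $a_n$, the left side is at least $(1-r^2)\delta_n$.

Next, $\delta_n\#F\#K\ge(1-\frac1n)^{2n}\ell\gc\ell$. Also $N(K,\delta_i)\le\lambda^{i(a-1)}$, so that $\Gamma_i\le(r/\ell)^a\ell$. Lemma \ref{lem:test} gives
\begin{equation}\label{eq:plane}
\mathcal A(1+F)\gc\ell^ar^{1-a}n^a\approx\ell^an^{\frac{3a-1}2}.
\end{equation}

The set $F$ is covered by at most $(\ell/\delta_{i-1})^a$ intervals of length $\rho_i$. For $\delta_i\le\delta\le\delta_{i-1}$ this yields
\[N(F,\delta)\lc(\ell/\delta_{i-1})^a\max\{1,\rho_i/\delta\}\le(\ell/\delta)^a .\]
The same bound holds for $\delta<\delta_n$, since $\#F\le(\ell/\delta_n)^a$.

For $k\ge4$ let $F_k$ be the set obtained with $\ell=2^{-k}$ and with $n$ so large that the right side of \eqref{eq:plane} exceeds $k$. This is possible because $a>\frac13$. Then $E=1+\bigcup_kF_k$ has $\mathcal A(E)=\infty$, whereas
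\[N(E,\delta)\lc1+\sum_{2^{-k}>\delta}(2^{-k}/\delta)^a\lc\delta^{-a}.\]
This proves the theorem.\qed

\end{document}
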